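\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Snnc}{\mathcal{S}^{\mathrm{nnc}}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\begin{document}

\begin{center}
{\Large Jumping coefficients and spectrum of an arrangement\\[3pt]
by inclusion--exclusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
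{\bf Abstract.} Budur and Saito proved that the jumping coefficients and the
spectrum of a hyperplane arrangement, reduced or not, are combinatorial
invariants. We give a short proof which treats both at once. Following an idea
of Derksen, we compare the arrangement with its subarrangements, and find that
one Hilbert series containing both invariants is fixed by a congruence and a
degree bound. The proof uses no intersection theory, no topology of arrangements
and no mixed Hodge modules. It gives a recursive formula, in every dimension,
for the spectrum and for the Hilbert series of the multiplier ideals. In the
reduced case it also shows that the whole spectrum is determined by the weak
combinatorial data.
\end{quote}

\sect{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of
Budur and Saito [3].

Let $f=\prod_{i\in\Lambda}g_i^{m_i}$ be a polynomial of degree $d$ on $X=\C^n$,
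where the $g_i$ are pairwise non-proportional linear forms and the $m_i$ are
arbitrary positive integers. Its divisor is the arrangement $D=\sum_i m_iD_i$.
As in [3] we take $\bigcap_iD_i=\{0\}$; see (3.7)(i) for the general case.
For $S\subset\Lambda$ put
\[
V_S=\bigcap_{i\in S}D_i,\qquad \gamma(S)=\operatorname{codim}V_S,\qquad
\mu(S)=\sum_{i\in S}m_i ,
\]
with $V_\emptyset=X$. The $V_S$ with $S\neq\emptyset$ are the \emph{edges}.
The \emph{combinatorial data} of $D$ consist of the set of edges, ordered by
inclusion, and the multiplicity of $D$ along each edge. They determine the
functions $\gamma$ and $\mu$.

The jumping coefficients of $D$ are the numbers $\alpha>0$ at which the
multiplier ideal $\cJ(\alpha D)$ changes. The spectrum
$\sum_\alpha n_{f,\alpha}t^\alpha$ records the Hodge filtration and the
monodromy on the cohomology of the Milnor fiber. Both definitions are recalled
in Section~1. The part of the following theorem concerning jumping coefficients
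was conjectured by Musta\c{t}\u{a} [14].

\head{Theorem 1} (Budur and Saito [3]). {\it Two hyperplane arrangements with
the same combinatorial data have the same jumping coefficients and the same
spectrum.}

\medskip
There are two proofs in [3], and both calculate Euler characteristics from the
detailed geometry of a resolution of $D$. The first, due to Saito, is an
induction on the dimension. It needs the product structure and the normal
bundles of the exceptional divisors, the cohomology of the complement, and mixed
Hodge modules to pass from the spectrum to the jumping coefficients. The second,
due to Budur [1], [2], needs the presentation of the cohomology ring of the
resolution by De Concini and Procesi [4], the Chern classes of an iterated
blow-up, and the Hirzebruch--Riemann--Roch theorem. Yoon [17] later completed
this calculation for reduced arrangements with $n=4$, and Dimca and Lehrer [6]
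gave another proof for the spectrum of line arrangements. Kutler and Usatine
[12] showed that the Hodge--Deligne polynomial of the Milnor fiber is locally
constant on the space of arrangements with a given matroid. That space can be
disconnected, so this does not give Theorem~1.

We deduce Theorem~1 from a formula. Fix a rational number $\beta\in[0,1)$ and
put $b(S)=\fl{\beta\mu(S)}$. Define $P_S\in\Z[y][t,t^{-1}]$ by $P_\emptyset=1$
and, for $S\ne\emptyset$, by the two conditions
\begin{gather}
\sum_{T\subset S}(-1)^{|T|}(1+yt)^{\gamma(S)-\gamma(T)}P_T\equiv0
\mod (1-t)^{\gamma(S)},\tag{0.1}\\
t^{b(S)}P_S\ \text{ is a polynomial in $t$ of degree less than }\gamma(S).
\tag{0.2}
\end{gather}
Any $r$ consecutive powers of $t$ form a $\Z[y]$-basis of
$\Z[y][t,t^{-1}]/(1-t)^r$. So these conditions determine $P_S$ by induction on
$|S|$, and they involve only $\beta$, $\gamma$ and $\mu$.

Let $J_\alpha\subset\C[X]$ be the homogeneous ideal of sections of
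$\cJ((\alpha-\varepsilon)D)$, where $0<\varepsilon\ll1$. Write $\HS$ for the
Hilbert series, and $[y^p]$, $[t^k]$ for the extraction of a coefficient.

\head{Theorem 2.} {\it For every rational $\beta\in[0,1)$ we have
\begin{equation}
\HS(J_{1-\beta})=\frac{t^{d-n}}{(1-t)^n}\,[y^n]P_\Lambda.\tag{0.3}
\end{equation}
If $\beta=b/d$ with $b\in\Z$, then, with $\delta$ the Kronecker symbol,
\begin{equation}
\delta_{b,0}+\sum_{p=0}^{n-1}(-1)^{n-1-p}\,n_{f,n-p-\beta}\,y^p
=\frac{[t^{-b}]P_\Lambda}{1+y}.\tag{0.4}
\end{equation}
The $n_{f,\alpha}$ which occur in $(0.4)$ for no $b$ are zero.}

\medskip
For the proof we attach to each subarrangement the graded Euler characteristic
of its twisted logarithmic forms. Adding a hyperplane changes nothing away from
that hyperplane. Hence the alternating sum over all subarrangements is
concentrated at the origin, which gives (0.1). The resolution of a cone is a
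line bundle over a projective variety, which gives (0.2). The exceptional
divisors are never enumerated or intersected. Apart from basic facts on blow-ups
and coherent cohomology, we quote only two results, both valid for any
homogeneous polynomial: local vanishing for multiplier ideals, and the
description of the Hodge filtration by logarithmic forms.

The scheme of this argument is due to Derksen [5]. He obtained a recursion of
the same shape for the Hilbert series of a product of linear ideals, using a
complex of Sidman and a regularity bound of Conca and Herzog. What is added here
is that the scheme applies to the cohomology of twisted logarithmic forms, and
that for Euler characteristics no regularity theorem is needed. Our series is
close to the twisted motivic Chern class of Koncki and Weber [11], and
divisibility and degree conditions are known to characterize motivic Chern
classes in other settings [10]. Dirks and Musta\c{t}\u{a} [7] used equivariant
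motivic Chern classes to find the Hilbert series of the Hodge ideals of a
reduced arrangement, in particular that of $J_1$, and asked for an extension to
rational coefficients. For multiplier ideals, (0.3) is such an extension.

The recursion also sharpens a second result of [3]. For an edge $V$ let
$I(V)=\{i\mid D_i\supset V\}$, and write $\gamma(V)$, $\mu(V)$ for
$\gamma(I(V))$, $\mu(I(V))$. Let $\Snnc$ be the set of edges along which $D$
does not have normal crossings, that is, with $|I(V)|>\gamma(V)$.

\head{Theorem 3.} {\it If $D$ is reduced, its jumping coefficients and its whole
spectrum are determined by $n$ and the weak combinatorial data
$(\Snnc,\subset,\mu,\gamma)$.}

\medskip
In [3], Theorem~2, this is proved for the jumping coefficients and for the
$n_{f,\alpha}$ with $\alpha\in(0,1]\cup(n-1,n)$. For $n\le4$ it follows from the
formulas in [3] and [17].

Section~1 contains the definitions and the two quoted results. Section~2
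constructs resolutions of all the subarrangements. Theorems~1 and~2 are proved
in Section~3. Section~4, which is not needed for Theorem~1, proves Theorem~3 and
works out the case $n=3$.

\sect{1. Preliminaries}

\head{1.1. Gradings.} The group $\C^*$ acts on $X$ by scalar multiplication.
A function or differential form has degree $k$ if pull-back by $x\mapsto cx$
multiplies it by $c^k$. Thus a linear form and its differential both have
degree~$1$. For a finitely generated graded module $M$ over $R=\C[X]$ we put
$\HS(M)=\sum_k(\dim M_k)\,t^k\in\Z(\!(t)\!)$.

\head{1.2. Multiplier ideals.} Let $\pi:X'\to X$ be a log resolution of $D$. For
rational $\alpha\ge0$ one has
\[
\cJ(\alpha D)\,\omega_X=\pi_*\,\omega_{X'}(-\fl{\alpha\pi^*D}).
\]
Since $X$ is affine, the local vanishing theorem ([13], Theorem~9.4.1) says that
\begin{equation}
H^q\bigl(X',\omega_{X'}(-\fl{\alpha\pi^*D})\bigr)=0\quad\text{for }q>0.
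\tag{1.2.1}
\end{equation}
The ideals $J_\alpha$ of the Introduction decrease with $\alpha$, and
$J_{\alpha+1}=fJ_\alpha$. A rational number $\alpha>0$ is a \emph{jumping
coefficient} if $\cJ((\alpha-\varepsilon)D)\ne\cJ(\alpha D)$, or equivalently if
$J_\alpha\ne J_{\alpha'}$ for all $\alpha'>\alpha$.

\head{1.3. Spectrum.} In this paragraph $f$ may be any homogeneous polynomial of
degree $d$. Its Milnor fiber is $f^{-1}(1)$. The monodromy on cohomology is the
inverse of the pull-back by $x\mapsto\exp(2\pi\sqrt{-1}/d)\,x$. Steenbrink's
spectrum [16], in the form used in [3], is given by
\begin{equation}
n_{f,\alpha}=\sum_j(-1)^{j-n+1}\dim\Gr_F^p\widetilde H^j(f^{-1}(1),\C)_\lambda,
\tag{1.3.1}
\end{equation}
where $p=\fl{n-\alpha}$, $\lambda=\exp(-2\pi\sqrt{-1}\,\alpha)$, $F$ is the
Hodge filtration, and the subscript denotes the eigenspace of the monodromy.

Let $\rho:Y\to\PP(X)$ be a log resolution of the divisor of $f$ which is an
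isomorphism over $U=\{f\ne0\}$. Let $B$ be the pull-back of this divisor, let
$Z=B_{\rm red}$, and put
\begin{equation}
\cL_k=\rho^*\cO(k)\otimes\cO_Y(\fl{\beta B})\qquad(k\in\Z).\tag{1.3.2}
\end{equation}
If $\beta=b/d$ with $b\in\{0,\dots,d-1\}$ and
$\lambda=\exp(2\pi\sqrt{-1}\,\beta)$, then
\begin{equation}
\Gr_F^pH^{p+q}(f^{-1}(1),\C)_\lambda\cong
H^q\bigl(Y,\Omega_Y^p(\log Z)\otimes\cL_{-b}\bigr).\tag{1.3.3}
\end{equation}

This is the classical formula for cyclic covers, see [8] and [9], \S3. We recall
its derivation. Let $\nu:Y'\to Y$ be the normalization of $Y$ in the \'etale
cover $f^{-1}(1)\to U$. The $\lambda$-eigenfunctions on this cover are the
restrictions of homogeneous functions $h$ of degree $-b$. Over an open subset of
$Y$, such a restriction is regular on $Y'$ exactly when its $d$-th power
$h^df^b$ is regular on $Y$. Hence $(\nu_*\cO_{Y'})_\lambda=\cL_{-b}$. The pair
$(Y',\nu^{-1}Z)$ is locally a finite quotient of a normal crossing pair. For
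such a pair, $\Gr_F^pH^{p+q}$ of the complement is $H^q$ of the reflexive sheaf
of logarithmic $p$-forms on $Y'$ ([15], \S1). This sheaf equals
$\nu^*\Omega_Y^p(\log Z)$, since the two agree in codimension one. Now (1.3.3)
follows from the projection formula.

\sect{2. Canonical resolutions of the subarrangements}

\head{2.1. Construction.} For $T\subset\Lambda$ let $I_T\subset R$ be the ideal
generated by the $g_i$ with $i\in T$. For $S\subset\Lambda$ let
\[
\pi_S:X_S\to X
\]
be the blow-up of the product of the $I_T$ with $\emptyset\ne T\subset S$. It is
the universal way of making all these ideals invertible. Put
$D_S=\sum_{i\in S}m_iD_i$ and $E_S=(\pi_S^*D_S)_{\rm red}$. The map $\pi_S$ is
projective and $\C^*$-equivariant, and it is an isomorphism outside $D_S$.

For $S\subset S'$ the universal property gives a unique morphism $X_{S'}\to X_S$
over $X$. If $i\in T$, then $I_T$ is the unit ideal on $X\setminus D_i$.
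Therefore
\begin{equation}
X_{S\cup\{i\}}\to X_S\ \text{ is an isomorphism over }X\setminus D_i.
\tag{2.1.1}
\end{equation}

The variety $X_S$ is a wonderful model of De Concini and Procesi, and the next
two lemmas belong to the elementary part of their theory [4]. We include direct
proofs.

\head{2.2. Lemma.} {\it The variety $X_S$ is smooth, and $E_S$ has simple normal
crossings.}

\pf Let $A$ be the local ring of $X_S$ at a closed point. For $i,j\in S$ the
ideal $(g_i,g_j)A$ is principal, so one of $g_i,g_j$ divides the other in $A$.
Let $r=\gamma(S)$. Choose $x_r,x_{r-1},\dots,x_1$ in turn among the $g_i$
$(i\in S)$, taking for $x_k$ a most divisible one outside the linear span of
$x_{k+1},\dots,x_r$. Complete them to linear coordinates $x_1,\dots,x_n$. Put
$z_k=x_k/x_{k-1}$ for $2\le k\le r$, and $z_k=x_k$ for the other $k$. Then
$R\subset\C[z_1,\dots,z_n]\subset A$.

For $i\in S$ write $g_i=c_kx_k+\dots+c_rx_r$ with $c_k\ne0$. Then
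\[
g_i=x_kv_i=z_1\cdots z_k\,v_i\quad\text{with }v_i\in\C[z].
\]
By the choice of $x_k$, the form $g_i$ divides $x_k$ in $A$, so $v_i$ is a unit
of $A$. Let $A'$ be the localization of $\C[z]$ dominated by $A$. The $v_i$ are
units of $A'$, so all the ideals $I_TA'$ $(T\subset S)$ are principal. By the
universal property, $A'$ dominates a local ring of $X_S$. As $X_S$ is separated,
that ring is $A$, and $A=A'$. Thus $A$ is a local ring of the affine space with
coordinates $z$, and each $g_i$ is a unit times a monomial.\hfill$\square$

\head{2.3. Lemma.} {\it Assume $\gamma(S)=n>0$. There is a log resolution
$\rho:Y\to\PP(X)$ of $\PP(D_S)$, which is an isomorphism outside $\PP(D_S)$,
such that $X_S$ is the total space $\sigma:X_S\to Y$ of $\rho^*\cO(-1)$. If
$B=\rho^*\PP(D_S)$ and $Y$ is identified with the zero section, then
$\pi_S^*D_S=\mu(S)\,Y+\sigma^*B$.}

\pf Let $Y$ be the blow-up of $\PP(X)$ along the product of the ideal sheaves of
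the $\PP(V_T)$, $\emptyset\ne T\subset S$. Since $I_S$ is the ideal of the
origin, we can construct $X_S$ by blowing up the origin first. This gives the
total space $L$ of $\cO(-1)$. On $L$, each $I_T$ generates the product of the
ideal of the zero section and the pull-back of the ideal of $\PP(V_T)$. Blowing
up ignores invertible factors and commutes with flat base change. Hence
$X_S=L\times_{\PP(X)}Y$. The formula for $\pi_S^*D_S$ follows by taking
$T=\{i\}$. By Lemma~(2.2), $Y$ is smooth and $B_{\rm red}$ has simple normal
crossings.\hfill$\square$

\sect{3. Proofs of Theorems 1 and 2}

\head{3.1. The series $\Phi$.} For $S\subset\Lambda$ consider the equivariant
sheaves of rational $p$-forms
\[
\cF_S^p=\Omega_{X_S}^p(\log E_S)\otimes\cO_{X_S}(\fl{\beta\pi_S^*D_S}).
\]
Their cohomology groups are finitely generated graded $R$-modules, because
$\pi_S$ is projective. Put
\[
\Phi_{X,S}=\sum_{p,q}(-1)^q\,y^p\,\HS\bigl(H^q(X_S,\cF_S^p)\bigr).
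\]
The forms $g_i$ $(i\in S)$ also define an arrangement in $\bar X=X/V_S$.
Section~2 and the results below apply equally to it and to its subarrangements.

A splitting $X=\bar X\times V_S$ gives $X_S=\bar X_S\times V_S$. It identifies
$\bigoplus_p\cF_S^p$ with the exterior tensor product of the corresponding sheaf
on $\bar X_S$ and $\bigoplus_p\Omega^p_{V_S}$. The forms on a line are
$\C[x]\oplus\C[x]\,dx$, with series $(1+yt)/(1-t)$. So the K\"unneth formula
gives
\begin{equation}
\Phi_{X,S}=\Bigl(\frac{1+yt}{1-t}\Bigr)^{\dim X-\gamma(S)}\Phi_{X/V_S,S}.
\tag{3.1.1}
\end{equation}

\head{3.2. Proposition.} {\it If $\gamma(S)=n$, then
$\sum_{T\subset S}(-1)^{|T|}\Phi_{X,T}$ belongs to $\Z[y][t,t^{-1}]$.}

\pf Fix $p,q$ and put $M_T=H^q(X_T,\cF_T^p)$. For $T\subset T'$ let
$\phi:X_{T'}\to X_T$ be the morphism of (2.1). Since
$\phi^{-1}(E_T)\subset E_{T'}$, logarithmic forms pull back to logarithmic
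forms. Moreover
\[
\phi^*\fl{\beta\pi_T^*D_T}\le\fl{\beta\pi_{T'}^*D_{T'}},
\]
because the left side is an integral divisor bounded above by
$\beta\pi_{T'}^*D_T\le\beta\pi_{T'}^*D_{T'}$. So pull-back of rational forms
defines $\cF_T^p\to\phi_*\cF_{T'}^p$. We get homomorphisms $M_T\to M_{T'}$ of
graded $R$-modules, compatible with composition.

If $T'=T\cup\{i\}$, then over $X\setminus D_i$ the two varieties and the two
sheaves coincide, by (2.1.1). Cohomology commutes with localization. Hence
$M_T\to M_{T\cup\{i\}}$ becomes an isomorphism after inverting $g_i$.

The $M_T$ $(T\subset S)$ form a commutative cube. Let $C$ be its total complex,
so that $C^j=\bigoplus_{|T|=j}M_T$, with the usual alternating signs in the
differential. For each $i\in S$, the complex $C$ is, up to a shift, the cone of
the map from the face $\{T\not\ni i\}$ to the face $\{T\ni i\}$. So $C[1/g_i]$
is acyclic. The finitely generated modules $H^j(C)$ are therefore supported on
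$\bigcap_{i\in S}D_i=\{0\}$, and have finite dimension. It follows that
\[
\sum_{T\subset S}(-1)^{|T|}\HS(M_T)=\sum_j(-1)^j\HS(H^j(C))
\]
is a Laurent polynomial. Multiply by $(-1)^qy^p$ and sum over $p,q$.
\hfill$\square$

\head{3.3. Proposition.} {\it Assume $\gamma(S)=n>0$. Let $Y,B$ be as in
$(2.3)$, let $Z=B_{\rm red}$, and define $\cL_k$ by $(1.3.2)$. Then
\begin{equation}
\Phi_{X,S}=(1+y)\sum_{k\ge-b(S)}h(k)\,t^k,\qquad
h(k)=\sum_{p=0}^{n-1}\chi\bigl(Y,\Omega_Y^p(\log Z)\otimes\cL_k\bigr)\,y^p.
\tag{3.3.1}
\end{equation}
In particular, $t^{b(S)}(1-t)^n\Phi_{X,S}$ is a polynomial in $t$ of degree less
than $n$.}

\pf By Lemma~(2.3) we have $E_S=Y+\sigma^*Z$ and
$\fl{\beta\pi_S^*D_S}=b(S)\,Y+\sigma^*\fl{\beta B}$. If $\zeta$ is a local
linear fiber coordinate for $\sigma$, then $\Omega_{X_S}^1(\log E_S)$ is locally
the direct sum of $\sigma^*\Omega_Y^1(\log Z)$ and $\cO_{X_S}\,d\zeta/\zeta$. So
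contraction with the Euler vector field $\zeta\,\partial/\partial\zeta$ gives an
equivariant exact sequence
\[
0\to\sigma^*\Omega_Y^p(\log Z)\to\Omega_{X_S}^p(\log E_S)\to
\sigma^*\Omega_Y^{p-1}(\log Z)\to0.
\]
The morphism $\sigma$ is affine, and expansion in powers of $\zeta$ gives
\[
\sigma_*\cO_{X_S}(\fl{\beta\pi_S^*D_S})=\bigoplus_{k\ge-b(S)}\cL_k,
\]
with $\cL_k$ in degree $k$. Twist the sequence by $\fl{\beta\pi_S^*D_S}$, apply
$\sigma_*$, and take Euler characteristics in each degree. This proves (3.3.1).

For any coherent sheaf $\mathcal G$ on $Y$, the Leray spectral sequence
expresses $\chi(Y,\mathcal G\otimes\rho^*\cO(k))$ as the alternating sum of the
Hilbert polynomials of the sheaves $R^j\rho_*\mathcal G$ on $\PP^{n-1}$. So
$h(k)$ is given for all $k\in\Z$ by a polynomial in $k$ of degree less than $n$.
Its $n$-th difference vanishes, which is the last assertion.\hfill$\square$

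\head{3.4. Corollary.} {\it For every $S\subset\Lambda$ we have
$P_S=(1-t)^{\gamma(S)}\Phi_{X/V_S,S}$.}

\pf Call the right side $P'_S$. Clearly $P'_\emptyset=1$. Let $S\ne\emptyset$,
and take $X/V_S$ as the ambient space. Proposition~(3.3) shows that $P'_S$
satisfies (0.2). For $T\subset S$, (3.1.1) gives
\[
(1-t)^{\gamma(S)}\Phi_{X/V_S,T}=(1+yt)^{\gamma(S)-\gamma(T)}P'_T.
\]
So Proposition~(3.2) gives (0.1). By uniqueness $P'_S=P_S$.\hfill$\square$

\head{3.5. Proof of Theorem 2.} Take $S=\Lambda$ and write $\pi=\pi_\Lambda$. By
Corollary~(3.4), $\Phi_{X,\Lambda}=P_\Lambda/(1-t)^n$.

Let $\alpha=1-\beta$. For a positive integer $m$ and $0<\varepsilon\ll1$ we have
$1+\fl{\beta m}=m-\fl{(\alpha-\varepsilon)m}$. Applying this to the coefficients
of $\pi^*D$ gives
\[
\cF_\Lambda^n=\omega_{X_\Lambda}(E_\Lambda+\fl{\beta\pi^*D})
=f^{-1}\,\omega_{X_\Lambda}(-\fl{(\alpha-\varepsilon)\pi^*D}).
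\]
By (1.2), this sheaf has no higher cohomology, and its module of sections is
$f^{-1}J_\alpha\,dx_1\wedge\dots\wedge dx_n$. Thus
$[y^n]\Phi_{X,\Lambda}=t^{n-d}\HS(J_\alpha)$, which is (0.3).

Now let $\beta=b/d$, so that $b(\Lambda)=b$. By (3.3.1), no power of $t$ below
$t^{-b}$ occurs in $\Phi_{X,\Lambda}$, and
\[
[t^{-b}]P_\Lambda=[t^{-b}]\Phi_{X,\Lambda}=(1+y)\,h(-b).
\]
By (1.3.1) and (1.3.3), $h(-b)$ is the left side of (0.4). The term
$\delta_{b,0}$ is the difference between ordinary and reduced cohomology.
Finally, the $d$-th power of the monodromy is the identity, and $\Gr_F^p=0$
unless $0\le p\le n-1$. So the remaining $n_{f,\alpha}$ vanish.\hfill$\square$

\head{3.6. Proof of Theorem 1.} For each $\beta$, the combinatorial data
determine $P_\Lambda$. By Theorem~2 they determine the spectrum, and also
$\HS(J_\alpha)$ for rational $\alpha\in(0,1]$. Since $J_{\alpha+1}=fJ_\alpha$,
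they determine $\HS(J_\alpha)$ for all rational $\alpha>0$. Two nested
homogeneous ideals are equal exactly when their Hilbert series are equal. Hence
the jumping coefficients are determined too.\hfill$\square$

\head{3.7. Remarks.} (i) The assumption $\bigcap_iD_i=\{0\}$ loses nothing. The
invariants are local, and an affine arrangement is central near each of its
points. If $D$ is central and $e=\dim V_\Lambda>0$, then $f$ comes from a
polynomial $\bar f$ on $X/V_\Lambda$ with the same jumping coefficients. Also
$f^{-1}(1)\cong\bar f^{-1}(1)\times\C^e$, so
$n_{f,\alpha}=(-1)^en_{\bar f,\alpha-e}$.

\smallskip
(ii) For $\beta=0$ the recursion has the solution
\[
P_S=\sum_{T\subset S}(-1)^{|T|}(yt-y)^{\gamma(T)}(1+yt)^{\gamma(S)-\gamma(T)}.
\]
Indeed, the left side of (0.1) is then $(yt-y)^{\gamma(S)}$, and the coefficient
of $t^{\gamma(S)}$ in this sum vanishes for $S\neq\emptyset$. So (0.3) gives
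\[
\HS(J_1)=\frac{t^d}{(1-t)^n}\sum_{T\subset\Lambda}(-1)^{|T|}(1-t^{-1})^{\gamma(T)}.
\]
The last sum is the Poincar\'e polynomial of the arrangement evaluated at
$t^{-1}-1$. For reduced $D$ this recovers [7], Corollary~1.2.

\sect{4. The reduced case}

\head{4.1. Proof of Theorem 3.} Put $s=1-t$ and work in the ring $\Q(y)[[s]]$,
in which $t$ and $1+yt$ are units. Let
\[
u=\frac{1+y}{1+yt},\qquad K_S=\frac{P_S}{(1+yt)^{\gamma(S)}},\qquad
N_S=\sum_{T\subset S}(-1)^{|S|-|T|}\bigl(K_T-u^{|T|}\bigr).
\]
The powers of $u$ in $N_S$ add up to $-(u-1)^{|S|}$. This is divisible by
$s^{|S|}$, hence by $s^{\gamma(S)}$. So (0.1) says that $s^{\gamma(S)}$ divides
$N_S$.

Suppose that $S\ne\emptyset$ is independent, that is, $\gamma(S)=|S|$. Since $D$
is reduced, $0\le b(S)<\gamma(S)$, and so $(1+y)^{|S|}$ satisfies (0.2). By
induction on $|S|$ it also satisfies (0.1). Thus $K_S=u^{|S|}$ and $N_S=0$ for
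all independent $S$.

For an edge $W$, let $Q_W$ be the sum of the $N_T$ with $V_T=W$. It is divisible
by $s^{\gamma(W)}$, and it vanishes unless $W\in\Snnc$. Inclusion--exclusion
gives $K_S-u^{|S|}=\sum_{T\subset S}N_T$. Taking $S=I(V)$ for an edge $V$, we
obtain
\begin{equation}
P_{I(V)}=(1+yt)^{\gamma(V)}\Bigl(u^{\mu(V)}+
\sum_{W\in\Snnc,\ W\supset V}Q_W\Bigr).\tag{4.1.1}
\end{equation}

Let $V\in\Snnc$, and suppose that the $Q_W$ with $W\supsetneq V$ are known. Then
(4.1.1) determines $P_{I(V)}$ modulo $s^{\gamma(V)}$, condition (0.2) determines
$P_{I(V)}$ itself, and (4.1.1) then determines $Q_V$. This induction uses only
the weak combinatorial data. It ends with $V=\{0\}$ and gives $P_\Lambda$,
unless $\Lambda$ is independent, in which case $P_\Lambda=(1+y)^n$. We conclude
as in (3.6).\hfill$\square$

\head{4.2. Example.} Let $D$ be reduced, $n=3$ and $\beta=b/d$. Let $\nu_m$ be
the number of edges of codimension $2$ and multiplicity $m\ge3$. Put
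\[
\theta(a,a')=\binom a2-aa'y+\binom{a'}2y^2,\qquad a_m=\fl{\beta m},\qquad
a'_m=m-1-a_m,
\]
where $\binom a2=a(a-1)/2$ for all $a\in\Z$. We use the expansion
\[
(1+yt)^r u^m=\sum_{j\ge0}\binom{m-r+j-1}{j}(1+y)^{r-j}y^js^j.
\]
For an edge $V$ counted by $\nu_m$, (4.1.1) and (0.2) give
\[
P_{I(V)}=(1+y)\,t^{-a_m}\bigl(1+yt+(a'_my-a_m)s\bigr),
\]
and then $(1+yt)^2Q_V\equiv-\theta(a_m,a'_m)\,s^2$ modulo $s^3$. Hence, modulo
$s^3$,
\[
\frac{P_\Lambda}{1+y}\equiv(1+y)^2+(d-3)(1+y)ys+
\Bigl(\binom{d-2}2y^2-\sum_m\nu_m\theta(a_m,a'_m)\Bigr)s^2.
\]
By (0.2), the coefficient of $t^{-b}$ is found by multiplying by $(1-s)^b$,
discarding the terms divisible by $s^3$, and setting $s=1$. So (0.4) becomes
\[
\delta_{b,0}+n_{f,3-\beta}-n_{f,2-\beta}\,y+n_{f,1-\beta}\,y^2
=\theta(b-1,d-b-1)-\sum_m\nu_m\theta(a_m,a'_m).
\]
The three coefficients of this identity are the three formulas of [3],
Theorem~3, with $i=d-b$.

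\sect{References}

{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item Budur, N., Jumping numbers of hyperplane arrangements, Comm.\ Algebra 38
(2010), 1122--1136.
\item Budur, N., Hodge spectrum of hyperplane arrangements, arXiv:0809.3443.
\item Budur, N.\ and Saito, M., Jumping coefficients and spectrum of a
hyperplane arrangement, Math.\ Ann.\ 347 (2010), 545--579.
\item De Concini, C.\ and Procesi, C., Wonderful models of subspace
arrangements, Selecta Math.\ (N.S.) 1 (1995), 459--494.
\item Derksen, H., Hilbert series of subspace arrangements, J.\ Pure Appl.\
Algebra 209 (2007), 91--98.
\item Dimca, A.\ and Lehrer, G., Hodge--Deligne equivariant polynomials and
monodromy of hyperplane arrangements, arXiv:1006.3462.
\item Dirks, B.\ and Musta\c{t}\u{a}, M., The Hilbert series of Hodge ideals of
hyperplane arrangements, arXiv:2003.11681.
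\item Esnault, H., Fibre de Milnor d'un c\^one sur une courbe plane
singuli\`ere, Invent.\ Math.\ 68 (1982), 477--496.
\item Esnault, H.\ and Viehweg, E., Lectures on vanishing theorems, DMV Seminar
20, Birkh\"auser, Basel, 1992.
\item Feh\'er, L.M., Rim\'anyi, R.\ and Weber, A., Motivic Chern classes and
K-theoretic stable envelopes, Proc.\ London Math.\ Soc.\ 122 (2021), 153--189.
\item Koncki, J.\ and Weber, A., Twisted motivic Chern class and stable
envelopes, Adv.\ Math.\ 404 (2022), 108374.
\item Kutler, M.\ and Usatine, J., Hyperplane arrangements and mixed Hodge
numbers of the Milnor fiber, arXiv:1810.11537.
\item Lazarsfeld, R., Positivity in algebraic geometry II, Springer, Berlin,
2004.
\item Musta\c{t}\u{a}, M., Multiplier ideals of hyperplane arrangements, Trans.\
Amer.\ Math.\ Soc.\ 358 (2006), 5015--5023.
\item Steenbrink, J.H.M., Mixed Hodge structure on the vanishing cohomology, in
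Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, Alphen aan
den Rijn, 1977, pp.~525--563.
\item Steenbrink, J.H.M., The spectrum of hypersurface singularities,
Ast\'erisque 179--180 (1989), 163--184.
\item Yoon, Y., Spectrum of hyperplane arrangements in four variables,
arXiv:1211.1689.
\end{enumerate}}

\end{document}
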